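# A short elementary proof of the sharp bilinear Strichartz estimates on waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the bilinear Strichartz estimates of Deng, Fan, Yang, Zhao and Zheng on $\mathbb R^m\times\mathbb T_\lambda^n$. Polar coordinates in two Euclidean frequency variables reduce the problem to counting lattice points in an interval. The estimate on $\mathbb R\times\mathbb T_\lambda$ follows by adding a dummy variable. All frequencies and periods are treated at once, and neither a linear Strichartz estimate nor semi-algebraic geometry is used.

## 1. The theorem and its known proofs

Let $m,n\ge1$, $d=m+n$, $\lambda\ge1$ and $M=\mathbb R^m\times(\mathbb R/\lambda\mathbb Z)^n$. Put $\hat f(\xi)=\int_M f(z)e^{-2\pi iz\cdot\xi}\,dz$. The Plancherel measure is

$$
\mu=(\text{Lebesgue measure on }\mathbb R^m)\otimes\sigma^{\otimes n},
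\qquad \sigma(A)=\lambda^{-1}\,\#(A\cap\lambda^{-1}\mathbb Z).
$$

We regard $\mu$ as a measure on $\mathbb R^d$ and write $|E|$ for Lebesgue measure. The propagator $e^{it\Delta}$ has symbol $e^{-4\pi^2it|\xi|^2}$. The symbol of the Littlewood–Paley projection $P_N$ is bounded by $1$. It vanishes for $|\xi|_\infty>2N$ and, if $N>1$, for $|\xi|_\infty<N/2$. All constants depend only on $d$.

**Theorem** ([6, Theorem 1.1]). *Let $N_1\ge N_2\ge1$ be dyadic, let $f,g\in L^2(M)$, and put $u=e^{it\Delta}P_{N_1}f$, $v=e^{it\Delta}P_{N_2}g$. If $m=n=1$, then*

$$
\|uv\|_{L^2([0,1]\times M)}\lesssim\Big(\frac1\lambda+\frac{N_2}{N_1}\Big)^{1/2}\|f\|_2\|g\|_2. \tag{1}
$$

*If $m\ge2$ and $n\ge1$, then*

$$
\|uv\|_{L^2(\mathbb R\times M)}\lesssim\Big(\frac{N_2^{d-3}}\lambda+\frac{N_2^{d-1}}{N_1}\Big)^{1/2}\|f\|_2\|g\|_2. \tag{2}
$$

Both bounds are sharp [6, Appendix A]. Their Euclidean model is due to Bourgain [3]. For $N_1\sim N_2$, estimate (1) is the $L^4$ estimate of Takaoka and Tzvetkov [9].

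### Previous proofs

A standard argument [2, 3, 5] reduces the theorem to bounding the $\mu$-measure of a thin spherical shell inside a cube. As explained heuristically in [6, §3.1], this measure should be the Euclidean volume plus a lattice error. The difficulty is to prove this. I know of two methods.

1. **Summing slices.** The original proof [6, §§3.2–3.3] distinguishes cases according to the ratio $N_1/N_2$, the direction of the high frequency, and the size of $\lambda$. It quotes [9] for one case. In the main case it locates the first and last nonempty slices and sums the slice lengths in three subcases. A refined version of this analysis is then carried out for $\mathbb R^2\times\mathbb T_\lambda$.

2. **Semi-algebraic geometry.** Deng, Wang, Wang and Zhao [8, Lemma 4.2] bound the mixed measure of a semi-algebraic set of bounded complexity in terms of its volume and its largest slice. Deng, Fan and Zhao [7, §5] use this for a concise proof of the hyperbolic analogue of (1), and their argument applies equally to (1). This is the shortest earlier route I know. The lemma rests on the fact that the slice measure changes monotonicity a bounded number of times. That fact is imported from Basu, Guo, Zhang and Zorin-Kranich [1, Lemma 2.9], whose work uses o-minimal geometry. As remarked in [7], for simple sets one can instead check it by a direct computation.

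### What is new

The contribution is the proof of parts (b) and (c) of the lemma below, each of which takes a few lines. There are two ideas.

- **Fix the energy and a polar angle before counting.** The Jacobian is then constant, so the lattice sum carries no weights. What remains on each lattice line is at most two intervals.
- **If there is only one Euclidean variable, add a second.** The cylinder then follows from the case $m=2$ by two set inclusions.

This removes the case analysis of the first method and the monotonicity statement needed by the second. We never compute or estimate the measure of a slice. Part (a) of the lemma and the reduction in Section 3 are standard, and are included to make the proof complete. No result from the references is used.

## 2. The measure of a shell

Fix $R\ge1$, $a\in\mathbb R^d$ and $\tau\in\mathbb R$. For $\delta>0$ and a compact convex set $K\subset\mathbb R^2$, let

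$$
E_\delta^K=\big\{\xi\in K\times[-R,R]^{d-2}:\ \big||\xi-a|^2-\tau\big|\le\delta\big\}.
$$

When $K=[-R,R]^2$ we write $E_\delta$, or $E_\delta(a,\tau)$.

**Lemma.** *Uniformly in all parameters:*

**(a)** $\displaystyle |E_\delta|\lesssim \frac{\delta R^{d-1}}{R+|a|_\infty}$.

**(b)** *If $m\ge2$, then* $\displaystyle \mu(E^K_\delta)\le|E^K_\delta|+C\,\frac{\delta R^{d-3}}\lambda$.

**(c)** *If $m=1$, then* $\displaystyle \mu(E_\delta)\le|E_{3\delta}|+C\,\frac{\sqrt\delta\,R^{d-2}}\lambda$.

**Proof.** Write $a=(b,c)$ and $\xi=(x,w)$ in $\mathbb R^2\times\mathbb R^{d-2}$. Put $x=b+\sqrt\rho\,e^{i\theta}$, so that $dx=\frac12\,d\rho\,d\theta$. Since $K$ is convex,

$$
J_\theta=\{\rho\ge0:\ b+\sqrt\rho\,e^{i\theta}\in K\}
$$

is an interval, possibly empty. For fixed $w$, replace $\rho$ by $s=\rho+|w-c|^2=|\xi-a|^2$. For any locally finite Borel measure $\nu$ on $\mathbb R^{d-2}$, Fubini's theorem gives

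$$
(dx\otimes\nu)(E_\delta^K)=\frac12\int_{\tau-\delta}^{\tau+\delta}\!\int_0^{2\pi}\nu(W_{s,\theta})\,d\theta\,ds, \tag{3}
$$

where

$$
W_{s,\theta}=\{w\in[-R,R]^{d-2}:\ s-|w-c|^2\in J_\theta\}.
$$

When $d=2$, the space $\mathbb R^0$ is a point of Lebesgue measure $1$.

**(a)** This part concerns only Lebesgue measure, so we may permute coordinates and assume $|b|\ge|a|_\infty$. We have $|W_{s,\theta}|\le(2R)^{d-2}$. Moreover, $W_{s,\theta}$ is empty unless the ray from $b$ in direction $\theta$ meets the disc $\{|x|\le2R\}$. These directions fill an angle $2\arcsin(2R/|b|)$ if $|b|>2R$, and $2\pi$ otherwise. This angle is $O\big(R/(R+|b|)\big)$, so (3) gives (a).

**(b)** Since $m\ge2$, we have $\mu=dx\otimes\nu$, where $\nu$ is a product of $m-2$ Lebesgue factors and $n$ copies of $\sigma$.

A quadratic polynomial in one variable has two monotone branches. Hence every line parallel to a coordinate axis meets $W_{s,\theta}$ in at most two intervals. Also, every bounded interval $J$ satisfies

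$$
\big|\sigma(J)-|J|\big|\le 1/\lambda .
$$

Replace the $n$ copies of $\sigma$ by Lebesgue measure, one at a time. Each replacement changes the measure of $W_{s,\theta}$ on each line in that direction by at most $2/\lambda$. The other $d-3$ coordinates range over a set of measure at most $(2R+1/\lambda)^{d-3}\le(3R)^{d-3}$. Therefore

$$
\nu(W_{s,\theta})\le|W_{s,\theta}|+2n(3R)^{d-3}/\lambda .
$$

Integrating in $s$ and $\theta$, and using (3) both for $\nu$ and for Lebesgue measure, we obtain (b).

**(c)** Add a Euclidean variable $\xi_0\in L=[0,\sqrt\delta]$, and let

$$
\widetilde E=\big\{(\xi_0,\xi)\in L\times[-R,R]^d:\ \big|\xi_0^2+|\xi-a|^2-\tau\big|\le2\delta\big\}.
$$

Since $0\le\xi_0^2\le\delta$,

$$
L\times E_\delta\ \subset\ \widetilde E\ \subset\ L\times E_{3\delta}.
$$

The measure $d\xi_0\otimes\mu$ has two Euclidean factors. So (b) applies to $\widetilde E$ in dimension $d+1$, with centre $(0,a)$ and $K=L\times[-R,R]$. It gives

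$$
\sqrt\delta\,\mu(E_\delta)\le(d\xi_0\otimes\mu)(\widetilde E)\le\sqrt\delta\,|E_{3\delta}|+C\delta R^{d-2}/\lambda .
$$

Dividing by $\sqrt\delta$ proves (c). ∎

## 3. Proof of the theorem

Let $R=2N_2$ and $T>0$. For $\eta,\xi\in\mathbb R^m\times(\lambda^{-1}\mathbb Z)^n$, put

$$
h_\eta(\xi)=\widehat{P_{N_1}f}(\eta-\xi)\,\widehat{P_{N_2}g}(\xi),
\qquad \phi_\eta(\xi)=|\xi-\eta/2|^2 .
$$

Each $h_\eta$ is supported in $[-R,R]^d$ and belongs to $L^1(\mu)$ by Cauchy–Schwarz. Since $|\eta-\xi|^2+|\xi|^2=2\phi_\eta(\xi)+|\eta|^2/2$, the spatial Fourier transform of $uv$ satisfies

$$
|\widehat{uv}(t,\eta)|=\Big|\int e^{-8\pi^2it\phi_\eta(\xi)}h_\eta(\xi)\,d\mu(\xi)\Big| .
$$

The Fejér weight $\psi(t)=2(\sin t/t)^2$ satisfies

$$
\psi\ge\mathbf 1_{[-1,1]},\qquad
\int_{\mathbb R}\psi(t/T)e^{-it\omega}\,dt=2\pi T\,(1-T|\omega|/2)_+ .
$$

Insert this weight and expand the square. Then apply $2|h_\eta(\xi)h_\eta(\xi')|\le|h_\eta(\xi)|^2+|h_\eta(\xi')|^2$ for $\xi,\xi'\in[-R,R]^d$. We get

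$$
\begin{aligned}
\int_{-T}^T|\widehat{uv}(t,\eta)|^2\,dt
&\le2\pi T\iint_{|\phi_\eta(\xi)-\phi_\eta(\xi')|\le1/T}|h_\eta(\xi)h_\eta(\xi')|\,d\mu(\xi)\,d\mu(\xi')\\
&\le2\pi T\,\sup_{\tau}\mu\big(E_{1/T}(\eta/2,\tau)\big)\int|h_\eta|^2\,d\mu .
\end{aligned} \tag{4}
$$

By the frequency supports, $h_\eta=0$ unless $|\eta|_\infty+R\ge N_1/2$. We may therefore assume $R+|\eta/2|_\infty\ge N_1/4$. The lemma with $a=\eta/2$ and $\delta=1/T$ then gives

$$
T\sup_\tau\mu\big(E_{1/T}(\eta/2,\tau)\big)\lesssim A_T:=\frac{N_2^{d-1}}{N_1}+
\begin{cases}
N_2^{d-3}/\lambda,&m\ge2,\\[2pt]
\sqrt T\,N_2^{d-2}/\lambda,&m=1.
\end{cases}
$$

Integrate (4) in $\eta$. Since $\iint|h_\eta(\xi)|^2\,d\mu(\xi)\,d\mu(\eta)\le\|f\|_2^2\|g\|_2^2$, Plancherel's theorem yields

$$
\|uv\|_{L^2([-T,T]\times M)}^2\lesssim A_T\,\|f\|_2^2\|g\|_2^2 . \tag{5}
$$

For $m=n=1$, take $T=1$ to obtain (1). For $m\ge2$, the quantity $A_T$ does not depend on $T$, and letting $T\to\infty$ gives (2). ∎

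## 4. Remarks

**The range of $\lambda$.** The customary assumption $\lambda\ge1$ is implicit in the statement in [6]. We used it only in (b), to bound the measure of the other $d-3$ coordinates. If $n=1$, those coordinates are all Euclidean, so the proof works for every $\lambda>0$. If $n\ge2$, some lower bound on $\lambda$ is necessary. Indeed, for data independent of the periodic variables, $\|uv\|_2^2/(\|f\|_2^2\|g\|_2^2)$ is a constant multiple of $\lambda^{-n}$, which violates (2) as $\lambda\to0$.

**One Euclidean direction.** Estimate (5) also covers $m=1$ with any $n\ge1$ and any $T>0$. No optimality is claimed there for $n\ge2$.

**Sources of the ideas.** Comparing a lattice count with a volume one coordinate at a time goes back to Davenport [4]. For $d=3$, formula (3) is a form of Archimedes' hat-box theorem. The related fact that a planar annulus $\{||x|^2-\tau|\le\delta\}$ has area $O(\delta)$ is already used in [6]. The dummy variable is in the spirit of Hadamard's method of descent. The reduction (4) is standard, and is written in a form close to [7, §2].
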